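\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\PW}{\mathcal{PW}}
\newcommand{\SIN}{\mathscr S}
\newcommand{\Ent}{\mathscr E}
\newcommand{\Dis}{\mathscr D}
\newcommand{\Ind}{\mathbb I}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof that the sine-process has excess one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bufetov, a typical realization of the sine-process remains a
uniqueness set for the Paley--Wiener space after the loss of one particle, but
not after the loss of two. We give a short proof. A mass transport inequality
for the Palm measure shows that square-integrability of the Euler product with
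one particle removed would bound its fluctuations along the imaginary axis. An
elementary estimate shows that these fluctuations are unbounded.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Formulation of the main result}

The sine-process $\Prob$ is the law of the random configuration $X\subset\R$
with correlation functions
$$
\rho_k(x_1,\dots,x_k)=\det\bigl(\SIN(x_i,x_j)\bigr)_{i,j=1}^k,
\qquad \SIN(x,y)=\frac{\sin\pi(x-y)}{\pi(x-y)}.
$$
The integral operator $\SIN$ projects $L_2(\R)$ orthogonally onto the
Paley--Wiener space $\PW$, which consists of the functions with spectrum in
$[-\pi,\pi]$. The \emph{Euler product} of a configuration $Y\not\ni0$ is
\begin{equation}\label{euler}
G_Y(z)=\lim_{R\to\infty}\prod_{y\in Y,\ |y|<R}\Bigl(1-\frac zy\Bigr).
\end{equation}
We say that $G_Y$ exists if the convergence is locally uniform in $\C$.

\begin{theorem}[Bufetov \cite{Buf19}]\label{main}
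The following two claims hold for $\Prob$-almost every $X$.
\begin{enumerate}
\item For every $p\in X$, the only function in $\PW$ that vanishes on
$X\setminus p$ is the zero function.
\item For all distinct $p,q\in X$, the Euler product $G_{X\setminus\{p,q\}}$
exists and lies in $\PW$.
\end{enumerate}
\end{theorem}

In \cite{Buf19} the limit \eqref{euler} is taken along $R=n^4$; no subsequence
is needed below.

That $X$ itself is a uniqueness set was proved by Ghosh \cite{Ghosh}; see
\cite{BQS} for general projection kernels. The argument of \cite{Buf19}
locates large values of the Euler product by a multiscale second moment method,
which rests on a Borodin--Okounkov formula and a complex change of variables.
Bourgade, Sodin and Zeitouni \cite{BSZ} showed that the
$\mathrm{Sine}_\beta$ process has excess $\lfloor\sqrt{2/\beta}\rfloor$, using
loop equations, a local law and the theory of logarithmically correlated
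fields. The sine-process, $\beta=2$, lies at a jump of this function.
Gorbunov \cite{Gor} found a simpler proof for non-integer $\sqrt{2/\beta}>1$;
at $\beta=2$ it gives that the excess is $0$ or $1$. Another derivation of
Theorem \ref{main} is announced in \cite{Buf26}, with the details left to a
sequel.

The proof given here does not look for large values of the Euler product near
the real line. It uses no large deviation estimate, no central limit theorem and
no zero-one law. We assume only textbook facts about entire functions and point
processes, and we reprove Ghosh's theorem on the way. As in \cite{Buf19}, the
main step is the following statement. Throughout, $\|\cdot\|$ is the norm of
$L_2(\R)$, and it may be infinite.

\begin{lemma}\label{nonint}
For $\Prob$-almost every $X$ and every $p\in X$ we have
$\|G_{X\setminus p}\|=\infty$.
\end{lemma}

\subsection{Outline of the argument}

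Lemma \ref{nonint} comes from comparing two statements about the Euler product
at height $T$ above the real line. From now on $T$ ranges over the integers
greater than $1$.

Let $\Prob^0$ be the reduced Palm measure of the sine-process, that is, the law
of the other particles as seen from a typical one, and let $\E^0$ be the
corresponding expectation. We shall see that $G_Y$ exists for $\Prob^0$-almost
every $Y$. Put $\Dis=\{Y:\|G_Y\|<\infty\}$.

\begin{lemma}\label{transport}
For every $T$,
$$
\int_{\Dis}\ \sup_{s\in\R}\frac{|G_Y(s+iT)|^2}{\|G_Y\|^2}\,d\Prob^0(Y)
\le\frac{e^{2\pi T}}{(2\pi T)^2}.
$$
\end{lemma}

For an arbitrary function in $\PW$, the ratio under the integral can be of order
$e^{2\pi T}/T$. The lemma gains a second factor $1/T$, and $T^{-2}$ is exactly
the factor that $|G_X(iT)|^2$ loses when one particle is removed. What remains
is the size of the fluctuations of $\log|G_X(iT)/G_X(i)|^2$. Set
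$$
\varphi_T(x)=\log\frac{x^2+T^2}{x^2+1},\qquad
\Sigma_T(X)=\sum_{x\in X}\varphi_T(x)-2\pi(T-1).
$$

\begin{lemma}\label{fluct}
If a random variable $W=W(X)\ge0$ satisfies
$\sup_T\E\,We^{\Sigma_T}<\infty$, then $W=0$ almost surely.
\end{lemma}

Section \ref{sec-palm} constructs the Euler product and proves the second claim
of the theorem. Lemmata \ref{transport} and \ref{fluct} are proved in Sections
\ref{sec-transport} and \ref{sec-fluct}, and are combined in Section
\ref{sec-end}.

Several ingredients are known. Bufetov \cite{BufQS,BufCond} proved that
$|G_Y(t)|^2$ is the Radon--Nikodym derivative of $\Prob^0$ under translation,
and the first moment argument for the second claim is his \cite{Buf19}. We need
only one inequality in the Radon--Nikodym formula and derive it from the
circular unitary ensemble. Convergence of the characteristic polynomials of that
ensemble to the Euler product is due to Chhaibi, Najnudel and Nikeghbali
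\cite{CNN}. The passage from moment bounds to the exponential type, and then to
convergence of the product, also appears in \cite{Gor}.

The proof of Lemma \ref{transport} is an instance of the mass transport
principle \cite[Chapter 8]{LP}, in the form known in extreme value theory as the
time change formula \cite{BS,PS}. Settling a critical case by the oscillation of
a centred walk is modelled on Lyons's treatment of the branching random walk
\cite{Lyons}. The new point is Lemma \ref{transport} and its use together with
Lemma \ref{fluct}.

\medskip
\noindent{\bf Remark.} By Hopf's criterion, Lemma \ref{nonint} says that
translations act conservatively on $\Prob^0$. In \cite{Buf19} conservativity is
deduced from Theorem \ref{main}, and a proof in the opposite direction is asked
for. The proof below goes in that direction.

\section{The Palm measure of the sine-process}\label{sec-palm}

\subsection{Entire functions}

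By the Paley--Wiener theorem, $\PW$ is the space of entire functions of
exponential type at most $\pi$ that are square-integrable on $\R$. The Fourier
representation shows that $\PW$ is invariant under complex shifts. Together with
the Cauchy--Schwarz inequality it gives, for $f\in\PW$,
\begin{equation}\label{point}
|f(z)|^2\le\kappa(\im z)\,\|f\|^2,\qquad
\kappa(v)=\frac{\sinh2\pi v}{2\pi v}\le e^{2\pi|v|}.
\end{equation}

We also use the factorization theorem for the Cartwright class
\cite[Lecture 17]{Levin}. Let $f$ be an entire function of exponential type with
$f(0)\neq0$ and $\int_\R(1+t^2)^{-1}\log^+|f(t)|\,dt<\infty$. Then, for some
real $a$,
\begin{equation}\label{cartwright}
f(z)=f(0)\,e^{iaz}\lim_{R\to\infty}
\prod_{f(\zeta)=0,\ |\zeta|<R}\Bigl(1-\frac z\zeta\Bigr)
\end{equation}
locally uniformly, the zeros being counted with multiplicity. If $f$ is real on
$\R$, then so is the product, and hence $a=0$. The condition on $\log^+|f|$
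holds whenever
\begin{equation}\label{weighted}
\int_\R\frac{|f(t)|^2}{1+t^2}\,dt<\infty.
\end{equation}

\subsection{Multiplicative functionals and the Campbell formula}

Hadamard's inequality gives $0\le\rho_k\le1$. For a bounded integrable function
$w\colon\R\to\C$, the operator $\SIN w\SIN$ is of trace class, and the Fredholm
expansion reads (see \cite{Sosh})
\begin{equation}\label{fredholm}
\E\prod_{x\in X}(1+w(x))
=\sum_{k\ge0}\frac1{k!}\int_{\R^k}w^{\otimes k}\rho_k
=\det(1+\SIN w\SIN).
\end{equation}
The first equality holds for any point process whose correlation functions are
bounded by $1$.

For $p\in X$, write $X^p=\{x-p: x\in X\setminus p\}$. Since $\Prob$ is
stationary with intensity one, the reduced Palm measure $\Prob^0$ is the
probability measure given by the Campbell formula \cite[Chapter 13]{DVJ}:
\begin{equation}\label{campbell}
\E\sum_{p\in X\cap I}F(X^p)=|I|\;\E^0F(Y)
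\end{equation}
for every bounded interval $I$ and every Borel $F\ge0$. It follows from
\eqref{campbell} that the $k$-th correlation function of $\Prob^0$ is
$\rho_{k+1}(0,y_1,\dots,y_k)$.

\subsection{The Euler product under the Palm measure}

Let $\Ent$ be the set of entire functions $f$ that are real on $\R$, have no
zeros off $\R$, and satisfy $f(0)=1$. We give it the topology of locally uniform
convergence. By Hurwitz's theorem $\Ent$ is closed among entire functions, so it
is a Polish space. For $f\in\Ent$ and $t\in\R$ with $f(t)\ne0$, put
$$
\tau_tf=f(\cdot+t)/f(t)\in\Ent.
$$
An expression $|f(t)|^2F(\tau_tf)$ is read as zero when $f(t)=0$.

\begin{proposition}\label{palm}
For $\Prob^0$-almost every $Y$, the Euler product $G_Y$ exists, has exponential
type at most $\pi$ and satisfies \eqref{weighted}. For all $z\in\C$, $t\in\R$
and every Borel function $F\ge0$ on $\Ent$ we have
\begin{align}
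\E^0|G_Y(z)|^2&\le\kappa(\im z),\label{moment}\\
\E^0\,|G_Y(t)|^2F(\tau_tG_Y)&\le\E^0F(G_Y).\label{shift}
\end{align}
\end{proposition}

\begin{proof}
\emph{Step 1: $N$ particles on a circle.}
For $y=(y_1,\dots,y_{N-1})\in\R^{N-1}$ and $y_0=z\in\C$, set
$$
D(z;y)=\prod_{0\le j<k\le N-1}2\sin\frac{\pi(y_k-y_j)}N.
$$
By the Vandermonde formula, $D$ is a unimodular constant times
$\det(e^{2\pi imy_j/N})_{j,m}$, where $m$ runs from $-\frac{N-1}2$ to
$\frac{N-1}2$ in steps of $1$. The $N!$ terms of this determinant are orthogonal
as functions of $y$ on the cube $Q=[-N/2,N/2]^{N-1}$. Hence, with
$c_N^{-1}=N^N(N-1)!$ and $v=\im z$,
\begin{equation}\label{vandermonde}
c_N\int_Q|D(z;y)|^2dy=\frac1N\sum_me^{-4\pi mv/N}
=\frac{\sinh2\pi v}{N\sinh(2\pi v/N)}\le\kappa(v).
\end{equation}
In particular, $c_N|D(0;y)|^2$ is a probability density on $Q$. Sample $y$ from
it and let $g_N=D(\cdot\,;y)/D(0;y)$. This is a random element of $\Ent$ with
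zeros $y_j+N\mathbb Z$, $1\le j\le N-1$. We claim that
\begin{equation}\label{finite}
\E|g_N(z)|^2\le\kappa(\im z),\qquad
\E\,|g_N(t)|^2F(\tau_tg_N)=\E F(g_N).
\end{equation}
The first relation is \eqref{vandermonde}. For the second, consider
$$
H(y)=c_N|D(0;y)|^2\,F\bigl(D(\cdot\,;y)/D(0;y)\bigr),
$$
which is $N$-periodic in each variable. Let $y-t$ denote $y$ with $t$ subtracted
from every coordinate. Since $D(z+t;y)=D(z;y-t)$, the two sides of the second
relation are $\int_QH(y-t)\,dy$ and $\int_QH(y)\,dy$, and these are equal.

We also need the limit law of the zeros. Multiplying the Vandermonde matrix by
its adjoint, we write the density of $y$ as
$$
\frac1{(N-1)!}\det\bigl(K_N(y_i,y_j)\bigr)_{i,j=0}^{N-1},\qquad
K_N(x,x')=\frac{\sin\pi(x-x')}{N\sin(\pi(x-x')/N)},
$$
with $y_0=0$. Here $K_N$ is the kernel of an orthogonal projection of rank $N$
in $L_2[-N/2,N/2]$. For such a kernel, integrating the determinant of order
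$l+1$ in its last variable gives $N-l$ times the determinant of order $l$
\cite[Chapter 5]{Mehta}. So the $k$-th correlation function of
$\{y_1,\dots,y_{N-1}\}$ is $\det(K_N(y_i,y_j))_{i,j=0}^k$. It lies in $[0,1]$
and tends to $\rho_{k+1}(0,y_1,\dots,y_k)$ as $N\to\infty$. By dominated
convergence in the series \eqref{fredholm}, with $w$ of compact support, the
zero set of $g_N$ converges in law to $\Prob^0$.

\emph{Step 2: passage to the limit.}
By \eqref{finite} and the mean value inequality,
$\E\max_{|z|\le R}|g_N(z)|^2$ is bounded in $N$ for each $R$. By Montel's
theorem the laws of $g_N$ are tight. Let $g\in\Ent$ be a limit in law along a
subsequence. By Hurwitz's theorem, the counting measure of the zeros is a
continuous function on $\Ent$. Thus the zeros of $g$, counted with multiplicity,
form a configuration $Y$ with law $\Prob^0$; in particular, they are simple.

For every continuous $h\ge0$ on $\Ent$ we have $\E h(g)\le\liminf\E h(g_N)$
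along the subsequence. Take $h(f)=|f(z)|^2$, and then
$h(f)=|f(t)|^2F(\tau_tf)$ with $F\geq0$ bounded and continuous. From
\eqref{finite} we get
\begin{equation}\label{limit}
\E|g(z)|^2\le\kappa(\im z),\qquad \E\,|g(t)|^2F(\tau_tg)\le\E F(g).
\end{equation}
The second inequality compares the integrals of $F$ against two finite Borel
measures on a metric space. It passes to indicators of closed sets by monotone
approximation, to all Borel sets by regularity, and so to all Borel $F\ge0$.

\emph{Step 3: identification of the limit.}
By the first inequality in \eqref{limit}, the integrals
$$
\int_\R\frac{|g(t)|^2}{1+t^2}\,dt,\qquad
\int_\C\frac{|g(z)|^2e^{-2\pi|z|}}{(1+|z|)^3}\,d^2z
$$
have finite expectations and so are almost surely finite. By the mean value
inequality, finiteness of the second one gives
$|g(z)|\le C(1+|z|)^{3/2}e^{\pi|z|}$ with a random constant $C$. Thus $g$ has
type at most $\pi$ and satisfies \eqref{weighted}. Now \eqref{cartwright} shows
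that $G_Y$ exists and equals $g$, and \eqref{limit} becomes \eqref{moment} and
\eqref{shift}.
\end{proof}

\subsection{Proof of the second claim of Theorem \ref{main}}

For $\Prob$-almost every $X$ we have $0\notin X$ and, by \eqref{campbell}, the
almost sure assertions of Proposition \ref{palm} hold for all the configurations
$X^p$, $p\in X$. The function $G_{X^p}(\cdot-p)$ then has type at most $\pi$,
satisfies \eqref{weighted} and is real on $\R$. Its zeros are simple and form
the set $X\setminus p$. By \eqref{cartwright}, the product $G_{X\setminus p}$
exists and
\begin{equation}\label{recentre}
G_{X\setminus p}(z)=\frac{G_{X^p}(z-p)}{G_{X^p}(-p)}.
\end{equation}
For $q\in X\setminus p$, it follows that
$G_{X\setminus\{p,q\}}(z)=G_{X\setminus p}(z)/(1-z/q)$ exists and has type at
most $\pi$. It is square-integrable by \eqref{weighted}, and therefore lies in
$\PW$. \qed

\section{Mass transport and the proof of Lemma \ref{transport}}
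\label{sec-transport}

Let $v=T/2$ and fix $t\in\R$. For $f\in\Ent$, put
$$
F(f)=\frac{|f(iv)|^2\,|f(-t)|^2}{\|f\|^2},
$$
with $F(f)=0$ if $\|f\|=\infty$. If $f(t)\neq0$, then $\tau_tf(-t)=1/f(t)$ and
$\|\tau_tf\|=\|f\|/|f(t)|$, so that
$$
|f(t)|^2F(\tau_tf)=\frac{|f(t+iv)|^2}{\|f\|^2}.
$$
Since $\Prob^0(t\in Y)=0$, inequality \eqref{shift} gives
$$
\int_\Dis\frac{|G_Y(t+iv)|^2}{\|G_Y\|^2}\,d\Prob^0
\le\int_\Dis|G_Y(iv)|^2\,\frac{|G_Y(-t)|^2}{\|G_Y\|^2}\,d\Prob^0.
$$
Integrate over $t\in\R$. The last fraction integrates to $1$, and
\eqref{moment} yields
\begin{equation}\label{line}
\int_\Dis\frac{\|G_Y(\cdot+iv)\|^2}{\|G_Y\|^2}\,d\Prob^0\le\kappa(v).
\end{equation}
For almost every $Y\in\Dis$ the function $G_Y$ lies in $\PW$, and then so does
$G_Y(\cdot+iv)$. Applying \eqref{point} to the latter at the point $s+iv$, we
get
$$
|G_Y(s+iT)|^2\le\kappa(v)\,\|G_Y(\cdot+iv)\|^2,\qquad s\in\R.
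$$
By \eqref{line}, the integral in Lemma \ref{transport} is at most $\kappa(v)^2$.
Finally, $\kappa(v)=\sinh(\pi T)/(\pi T)\le e^{\pi T}/(2\pi T)$. \qed

\section{Additive functionals and the proof of Lemma \ref{fluct}}
\label{sec-fluct}

For a real, bounded and integrable function $u$, write
$S_u(X)=\sum_{x\in X}u(x)$ and $\widehat u(\xi)=\int u(x)e^{-i\xi x}dx$. Set
$$
Z_T=\Sigma_T/\sqrt{\log T}.
$$
We show that $Z_T$ is asymptotically centred on every event and that it does not
concentrate near zero.

\subsection{The covariance}

\begin{proposition}\label{weak}
For every event $A$ we have $\E\,\Ind_AZ_T\to0$ as $T\to\infty$.
\end{proposition}

\begin{proof}
We have
$$
\varphi_T(x)=\int_1^T\frac{2a\,da}{x^2+a^2},\qquad
\widehat\varphi_T(\xi)=2\pi\int_1^Te^{-a|\xi|}\,da.
$$
In particular $\E S_{\varphi_T}=\widehat\varphi_T(0)=2\pi(T-1)$, so $\Sigma_T$
is centred. The Fourier transform of $\SIN(\cdot,0)^2$ is $(1-|\xi|/2\pi)^+$.
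The formula for $\rho_2$ and Parseval's identity therefore give
\begin{align*}
\E\,\Sigma_T\Sigma_U
&=\int\varphi_T\varphi_U-\iint\varphi_T(x)\varphi_U(y)\SIN(x,y)^2\,dx\,dy\\
&=\frac1{2\pi}\int\widehat\varphi_T(\xi)\,\widehat\varphi_U(\xi)
\min\Bigl(1,\frac{|\xi|}{2\pi}\Bigr)d\xi.
\end{align*}
Bounding the minimum by $|\xi|/2\pi$, we obtain
$$
0\le\E\,\Sigma_T\Sigma_U\le\int_1^U\!\!\int_1^T\frac{2\,da\,db}{(a+b)^2}
\le2\log U.
$$
Hence $\E Z_T^2\le2$, and $\E Z_TZ_U\to0$ as $T\to\infty$ for each fixed $U$.
It follows that $\E\,\eta Z_T\to0$ for every $\eta$ in the closed linear span of
the variables $Z_U$ in $L_2(\Prob)$. Take for $\eta$ the orthogonal projection
of $\Ind_A$ onto this span.
\end{proof}

\subsection{The characteristic function}

\begin{proposition}\label{charf}
There is a constant $c>0$ such that, for every $\lambda\in\R$,
$$
\limsup_{T\to\infty}|\E e^{i\lambda Z_T}|\le e^{-c\lambda^2}.
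$$
\end{proposition}

\begin{proof}
We start with a general inequality, a form of Anderson's bound for the overlap
of two Slater determinants \cite{And}. Let $u$ be real, bounded and integrable,
and put $w=e^{iu}-1$. Consider the operators $M=\SIN e^{iu}$ and
$B=(1-\SIN)e^{iu}$, both restricted to $\PW$. Multiplication by $e^{iu}$ is
unitary, so $M^*M+B^*B=1$ on $\PW$. By \eqref{fredholm},
$$
|\E e^{iS_u}|^2=|\det M|^2=\det(1-B^*B)\le\exp\bigl(-\|B\|_{HS}^2\bigr).
$$
On $\PW$ we have $B=(1-\SIN)w$. Since $\int\SIN(x,y)^2dy=1$, the
Hilbert--Schmidt norm of $B$ is given by
\begin{align*}
\|B\|_{HS}^2&=\|w\SIN\|_{HS}^2-\|\SIN w\SIN\|_{HS}^2\\
&=\int|w|^2-\iint w(x)\overline{w(y)}\,\SIN(x,y)^2\,dx\,dy\\
&=\frac12\iint|e^{iu(x)}-e^{iu(y)}|^2\,\SIN(x,y)^2\,dx\,dy.
\end{align*}

Now take $u=\lambda\varphi_T/\sqrt{\log T}$, so that
$|\E e^{iS_u}|=|\E e^{i\lambda Z_T}|$. We bound the last integral from below by
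restricting it to
$$
\Omega=\{(x,y):1\le x\le T/3,\ 2x\le y\le3x\}.
$$
On $\Omega$ we have $\frac52\le\frac{y^2+1}{x^2+1}\le9$ and
$1\le\frac{y^2+T^2}{x^2+T^2}\le2$, whence
$$
\log\tfrac54\le\varphi_T(x)-\varphi_T(y)\le\log9.
$$
For fixed $\lambda$ and large $T$ we thus have $|u(x)-u(y)|\le\pi$ on $\Omega$,
and so
$$
|e^{iu(x)}-e^{iu(y)}|\ge\frac2\pi|u(x)-u(y)|
\ge\frac{2\log(5/4)}{\pi}\cdot\frac{|\lambda|}{\sqrt{\log T}}.
$$
For $x\ge1$ we have
$\int_x^{2x}\sin^2\pi s\,ds\ge\lfloor x\rfloor/2\ge x/4$, and therefore
$$
\iint_\Omega\SIN(x,y)^2\,dx\,dy
=\int_1^{T/3}\!\!\int_x^{2x}\frac{\sin^2\pi s}{\pi^2s^2}\,ds\,dx
\ge\frac{\log(T/3)}{16\pi^2}.
$$
The last two bounds give $\liminf_T\|B\|_{HS}^2\ge2c\lambda^2$ with an absolute
constant $c>0$.
\end{proof}

\subsection{Proof of Lemma \ref{fluct}}

Fix $\delta>0$ and let $A=\{W>\delta\}$. Since $s^+\le e^s$, the hypothesis
gives
$$
\E\,\Ind_AZ_T^+\le\frac{\E\,We^{\Sigma_T}}{\delta\sqrt{\log T}}\to0.
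$$
As $|Z_T|=2Z_T^+-Z_T$, Proposition \ref{weak} implies that
$\E\,\Ind_A|Z_T|\to0$. For every $L>0$,
$$
\Prob(A)-L\,\E\,\Ind_A|Z_T|\le\E e^{-L|Z_T|}
=\int_\R\E e^{i\lambda Z_T}\,\frac{L\,d\lambda}{\pi(L^2+\lambda^2)}.
$$
Let $T\to\infty$. Since $|\E e^{i\lambda Z_T}|\le1$, Proposition \ref{charf} and
the reverse Fatou lemma give
$$
\Prob(A)\le\frac1{\pi L}\int_\R e^{-c\lambda^2}d\lambda.
$$
Letting $L\to\infty$, we get $\Prob(W>\delta)=0$ for every $\delta>0$. \qed

\section{Conclusion of the proof of Theorem \ref{main}}\label{sec-end}

\subsection{Derivation of Lemma \ref{nonint} from Lemmata \ref{transport} and
\ref{fluct}}

Fix a bounded interval $I$, and let $J(X)$ be the set of particles
$p\in X\cap I$ with $\|G_{X\setminus p}\|<\infty$. For integers $n\ge1$, set
$$
W_n(X)=\sum_{p\in J(X)}\frac{|G_{X\setminus p}(in)|^2}{\|G_{X\setminus p}\|^2}.
$$
By \eqref{recentre}, a particle $p\in X\cap I$ belongs to $J(X)$ exactly when
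$X^p\in\Dis$, and its term equals $|G_{X^p}(-p+in)|^2/\|G_{X^p}\|^2$. The
Campbell formula \eqref{campbell} and Lemma \ref{transport} thus give
$$
\E W_T\le|I|\,\frac{e^{2\pi T}}{(2\pi T)^2}.
$$
On the other hand, for every $p\in X$,
$$
\frac{|G_{X\setminus p}(iT)|^2}{|G_{X\setminus p}(i)|^2}
=\frac{p^2+1}{p^2+T^2}\prod_{x\in X}\frac{x^2+T^2}{x^2+1}
\ge\frac{e^{2\pi(T-1)}}{T^2}\,e^{\Sigma_T}.
$$
Consequently
$$
\E\,W_1e^{\Sigma_T}\le T^2e^{-2\pi(T-1)}\,\E W_T\le\frac{e^{2\pi}|I|}{4\pi^2}
$$
for all $T$. By Lemma \ref{fluct}, $W_1=0$ almost surely. Each term of $W_1$ is
strictly positive, so $J(X)$ is almost surely empty. It remains to exhaust $\R$
by countably many intervals $I$. \qed

\subsection{Derivation of the first claim of Theorem \ref{main} from Lemma
\ref{nonint}}

Lemma \ref{fluct}, applied to $W=\inf_Te^{-\Sigma_T}$, shows that almost surely
\begin{equation}\label{unbounded}
\sup_T\Sigma_T(X)=\infty.
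\end{equation}
Fix a configuration $X\not\ni0$ that satisfies \eqref{unbounded} and for which
all the products $G_{X\setminus p}$ exist and have infinite norm. The rest of
the argument is deterministic and classical in nature, cf.\
\cite[Lecture 18]{Levin}.

We first check that $X$ is a uniqueness set, which is Ghosh's theorem. Suppose
that a nonzero $f\in\PW$ vanishes on $X$. Dividing by a monomial, we may assume
that $f(0)=1$. Jensen's formula and \eqref{point} give, for all $r>0$,
$$
\sum_{x\in X}\log^+\frac r{|x|}
\le\frac1{2\pi}\int_0^{2\pi}\log|f(re^{i\theta})|\,d\theta\le2r+\log\|f\|.
$$
Integrate in $r$ against the measure $\mu$ on $(0,\infty)$ defined by
$\mu(r,\infty)=2T^2/(r^2+T^2)$. Its mass is $2$, its first moment is $\pi T$,
and
$$
\int\log^+\frac r{|x|}\,d\mu(r)=\int_{|x|}^\infty\frac{2T^2\,dr}{r(r^2+T^2)}
=\log\frac{x^2+T^2}{x^2}\ge\varphi_T(x).
$$
We obtain $\Sigma_T(X)\le2\pi+2\log\|f\|$ for all $T$, contrary to
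\eqref{unbounded}.

Now let $p\in X$, and suppose that a nonzero $f\in\PW$ vanishes on
$X\setminus p$. If the entire function $f/G_{X\setminus p}$ had a zero $\zeta$,
then $f(z)(z-p)/(z-\zeta)$ would be a nonzero function in $\PW$ vanishing on all
of $X$, which we have just excluded. So the zeros of $f$ are exactly the points
of $X\setminus p$, and they are simple. By \eqref{cartwright},
$$
f(z)=f(0)\,e^{iaz}\,G_{X\setminus p}(z)
$$
with $a$ real and $f(0)\ne0$. Then
$\|f\|=|f(0)|\,\|G_{X\setminus p}\|=\infty$, which is impossible for $f\in\PW$.
This proves the first claim, and with it the theorem. \qed

\end{document}
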